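\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\J{\mathsf J}
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\ch{\operatorname{ch}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\js{\mathrm{JS}}
\newcommand\pr[2]{\langle #1,\,#2\rangle}

\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Con}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Rank $r$ DT theory from rank $1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

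\begin{abstract}
Feyzbakhsh and Thomas proved that the generalised DT invariants of a Calabi-Yau 3-fold are universal polynomials in those of rank 1, assuming the Bogomolov-Gieseker conjecture of Bayer-Macr\`i-Toda.

We give a short proof. One numerical statement about walls, valid in every rank, replaces both their reduction from rank $r$ to rank 0 and their reduction from rank 0 to stable pairs.
\end{abstract}
\maketitle

Let $(X,\cO_X(1))$ be a smooth polarised complex projective 3-fold with $K_X\cong\cO_X$, and put $H=c_1(\cO_X(1))$. To each numerical K-theory class $v$, Joyce and Song \cite{JS} attach a count $\J(v)\in\Q$ of the Gieseker semistable sheaves of class $v$. This paper gives a short proof of the following two theorems of Feyzbakhsh and Thomas \cite{FT3}.

\begin{Main}\label{1}
Suppose that $X$ satisfies the Bogomolov-Gieseker conjecture of \cite{BMT}. For every class $v$ of rank $r>0$ there is a universal polynomial $F$ such that
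$$
\J(v)\ =\ F\big(\J(\alpha_1),\J(\alpha_2),\dots\big),
$$
where every $\alpha_i$ has rank $1$. If the MNOP conjecture \cite{MNOP} holds for $X$, then $\J(v)$ is given by a universal formula in the Gromov-Witten invariants of $X$.
\end{Main}

As in \cite{FT3}, $F$ is a countable sum of terms, all but finitely many of which vanish on $X$. \emph{Universal} means that it is determined by the graded ring $H^*(X,\Q)$ with its pairing, the classes $H$, $\ch(v)$ and $c_i(X)$, and the number $\tau:=\#H^2(X,\Z)_{\mathrm{tors}}$.\footnote{The number $\tau$ is not listed in \cite{FT3}, but the proof there divides by it just as ours does. It is itself the rank 1 invariant $\J([\cO_X])$, so it can be removed from the coefficients by using the terminating series $\tau^{-1}=\sum_{k\ge0}\frac{(-1)^k}{k+1}\binom{\tau-1}k$.}

\begin{Main}\label{2}
When $H^1(\cO_X)=0$, the conclusion of Theorem \ref{1} extends to rank $r=0$.
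\end{Main}

If $H^1(\cO_X)\ne0$ then the Jacobian of $X$ acts with finite stabilisers on sheaves of positive rank. Their invariants vanish and, as noted in \cite{FT3}, Theorem \ref{1} holds with $F=0$. So we assume $H^1(\cO_X)=0$ throughout.

\subsection*{The Joyce-Song wall}
We keep the strategy of Feyzbakhsh and Thomas, which builds on work of Toda \cite{To2}. For $n\gg0$ consider the class $u=v-[\cO_X(-n)]$. The Bogomolov-Gieseker inequality provides a weak stability condition for which $u$ has no semistable objects. Crossing walls from there to large volume gives a relation between invariants. One wall, the Joyce-Song wall, contributes a nonzero multiple of the invariant of $v$. The difficulty is to show that all the other terms involve only classes simpler than $v$.

Feyzbakhsh and Thomas do this in two papers. For $r>0$ they prove in \cite{FT2} that, with one exception, the semistable objects of class $u$ and their destabilising factors are sheaves. This reduces rank $r$ to rank 0. For $r=0$ they introduce in \cite{FT3} a system of bounds on $\ch_1,\ch_2,\ch_3$, and show that at each wall the rank $-1$ factor either satisfies the bounds again or enters a ``safe area''. They then identify the rank $-1$ objects at large volume with duals of stable pairs, and apply the DT/PT correspondence.

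\subsection*{Chords}
We replace all of these steps by one numerical argument. View a Chern character as a linear functional on cubic polynomials, with $\cO_X(n)$ acting by evaluation at $n$. A wall is a chord of a parabola, with endpoints $x<y$. A class which is semistable along it acts on quadratics by
$$
f\ \longmapsto\ p\,f(y)-q\,f(x),\qquad p,q\ge0.
$$
The weights $p,q$ are additive on the wall and do not increase as we move towards large volume. Since the rank is $p-q$, they bound the ranks of all classes that can ever appear. The Bogomolov-Gieseker inequality says that the class is $\le0$ on monic cubics vanishing at $x$ and $y$, which is a \emph{linear} condition.

So there is no need to control the walls one at a time. We follow any sequence of destabilisations of $u$ until a class of rank $r$ first appears, and write $u$ as the sum of this class and of everything split off on the way. Evaluating this identity on one linear and at most two cubic polynomials gives the result.

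The argument is symmetric under dualising. In ranks $\le0$ we may therefore use $v+[\cO_X(n)]$ instead of $u$. The induction then ends at rank 1 sheaves, and stable pairs play no part in Theorem \ref{1}.

\subsection*{Relation to other work}
For Theorem \ref{1} we quote only the standard properties of weak stability in Proposition \ref{standard} and the Joyce-Song wall crossing formula. The latter was set up for these stability conditions in \cite[Sections 4, 5 and Appendix C]{FT2}, and is quoted in the same way in \cite{FT3}. We use neither the main theorem of \cite{FT2} nor the analysis of walls in \cite{FT2,FT3}. The case of Theorem \ref{2} in dimension $\le1$ is older and is not needed for Theorem \ref{1}; we recall it in Section \ref{dim1}.

Besides the strategy above, we take from \cite{FT2,FT3} the induction on rank and degree, the use of integrality near the Joyce-Song wall, and the argument of Lemma \ref{lines}. That large walls have factors of small rank is a familiar principle \cite{CH,MS,FT2}, and induction on the discriminant is used in \cite{BMS}. Our language of polynomials and their roots is close to that of Li \cite{Li2}. The new step is the treatment of a whole chain of walls at once, in Section \ref{walls}.

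Feyzbakhsh \cite{Fe} made the formulae explicit in some cases, and Karpov \cite{Ka} carried \cite{FT2} over to Fano 3-folds. Li-Liu-Perry-Zhao \cite{LLPZ} and Rekuski \cite{Re} recently proved the Bogomolov-Gieseker inequality up to an error term on every 3-fold. Combining this with the arguments of \cite{FT2,FT3}, they removed the hypothesis from Theorem \ref{1}. Our proof allows such an error term, so it gives their version too; see Remark \ref{uncond}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Weak stability conditions}\label{weak}
Put $h:=H^3$, and embed the numerical Grothendieck group $K(X)$ in $H^{2*}(X,\Q)$ by the Chern character. Any $v\in H^{2*}(X,\Q)$ defines a linear functional on real polynomials in $t$ of degree $\le3$ by
$$
\pr v{t^k}\ :=\ \frac{k!}h\,\ch_k(v).H^{3-k},\qquad\text{so that}\qquad\pr{[\cO_X(n)]}f\ =\ f(n).
$$
We call this functional the \emph{type} of $v$. We write $v\equiv v'$ if $v$ and $v'$ agree on polynomials of degree $\le2$. Set
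$$
r(v):=\pr v1,\qquad c(v):=\pr vt,\qquad\Delta(v):=\pr vt^2-\pr v1\pr v{t^2}.
$$
Replacing $t$ by $t-a$ in the last formula does not change $\Delta$.

Let $\Lambda\subset H^{2*}(X,\Q)$ be the group of classes with $r(v)\in\Z$ and all $\pr v{t^k}\in\frac1h\Z$. It contains $K(X)$. We call $v\in\Lambda$ \emph{admissible} if $\Delta(v)\ge0$ and either $r(v)\ne0$ or $c(v)>0$.

The slope of a sheaf is $\mu=c/r$, or $+\infty$ in rank 0. Write $\mu^+$ and $\mu^-$ for the largest and smallest slopes of its Harder-Narasimhan factors. For $(b,w)$ in $U:=\{w>\frac12b^2\}\subset\R^2$, the weak stability condition of \cite{BMT,BMS} consists of the heart
$$
\cA_b\ :=\ \big\{E\in D^b(X)\ \colon\ \cH^i(E)=0\text{ for }i\ne-1,0,\ \ \mu^+(\cH^{-1}(E))\le b<\mu^-(\cH^0(E))\big\}
$$
and the slope function
$$
\nu_{b,w}(v)\ :=\ \frac{\pr v{\frac12t^2-w}}{\pr v{t-b}}\,.
$$
The denominator is $\ge0$ on $\cA_b$, and $\nu_{b,w}:=+\infty$ when it vanishes. An object $E\in\cA_b$ is \emph{semistable} if $\nu_{b,w}(E')\le\nu_{b,w}(E/E')$ for all $0\ne E'\subsetneq E$, and \emph{stable} if these inequalities are strict.

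\subsection*{Chords and weights}
\begin{Def}
An interval $I=[x,y]$ of length $L=y-x>0$ is a \emph{chord} of $v\in\Lambda$ if there are real numbers $p,q\ge0$, not both zero, such that
\begin{equation}\label{chord}
\pr vf\ =\ p\,f(y)-q\,f(x)\qquad\text{whenever }\deg f\le2.
\end{equation}
We call $(p,q)$ the \emph{weights} of $v$ on $I$.
\end{Def}

From \eqref{chord} we read off
\begin{equation}\label{pq}
r(v)=p-q,\qquad\pr v{t-x}=pL,\qquad\pr v{t-y}=qL,\qquad\Delta(v)=pqL^2.
\end{equation}
In particular a class with a chord is admissible. Note also that \eqref{chord} holds for some real $p,q$ if and only if $\pr v{(t-x)(t-y)}=0$, and that \eqref{pq} is then valid whatever their signs.

\begin{Lem}\label{nest}
An admissible class $v$ has exactly one chord $I_L(v)$ of each length $L>0$. As $L$ grows these chords increase under inclusion, and neither weight increases. If $r(v)=0$ they all have the same midpoint, which we call the \emph{centre} of $v$.
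\end{Lem}

\begin{proof}
Write $r,c,\Delta$ for $r(v),c(v),\Delta(v)$. The equations $p-q=r$ and $pq=\Delta/L^2$ have a unique solution with $p,q\ge0$. It is nonzero, and $p,q$ are nonincreasing in $L$.

If $r=0$ then $pL=qL=c$, and \eqref{chord} holds exactly when $x+y=\pr v{t^2}/c$.

If $r\ne0$ then \eqref{pq} forces $x=(c-pL)/r$ and $y=(c-qL)/r$. With these values the two sides of \eqref{chord} agree on $1$ and $t$ and have the same $\Delta$, so they agree on $t^2$. The numbers $pL,\,qL$ have product $\Delta$ and difference $rL$. As $L$ grows the larger one therefore increases and the smaller one does not. Hence $x$ is nonincreasing and $y$ is nondecreasing.
\end{proof}

Let $\ell_I\subset U$ be the open segment joining $(x,\frac12x^2)$ to $(y,\frac12y^2)$. At a point $(b,w)\in\ell_I$,
$$
\tfrac12t^2-w\ =\ \tfrac12(t-x)(t-y)+\tfrac12(x+y)(t-b).
$$
It follows that $I$ is a chord of an admissible class $v$ if and only if $\pr v{t-b}>0$ and $\nu_{b,w}(v)$ equals the gradient $\frac12(x+y)$ of $\ell_I$. (For the signs of $p,q$, use $pq\ge0$ and $\pr v{t-b}=p(y-b)+q(b-x)$.) So each point of $U$ with $\pr v{t-b}>0$ lies on the segment of exactly one chord of $v$, and increasing $w$ increases its length.

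\subsection*{Wall and chamber structure}
\begin{Def}
A length $L$ is a \emph{wall} for an admissible class $v$ if $v=\alpha_1+\alpha_2$, where $\alpha_1,\alpha_2\in\Lambda$ both have $I_L(v)$ as a chord and their weights on it are not proportional.
\end{Def}

This is a numerical condition. Let $\Pic_0(X)$ be the group of line bundles with torsion first Chern class; it has order $\tau$. A sheaf of dimension $\ge2$ is called \emph{tilt semistable} if it is pure and satisfies Gieseker's inequalities after the constant terms of the reduced Hilbert polynomials are deleted.

The following facts are standard. For (a) and (b) see \cite[Theorem 3.5, Lemma 4.3 and Appendix B]{BMS}, restated in these coordinates in \cite[Proposition 4.1]{FT1}. For (c) see \cite[Proposition 14.2]{Br1} and \cite[Section 2]{Fe}, and for (d) see \cite[Proposition 7.4.1]{BMT}.

\begin{Prop}\label{standard}\
\begin{enumerate}
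\item[(a)] Let $E\in\cA_b$ be $\nu_{b,w}$-semistable of finite slope. Then its class $v$ is admissible. If $I=I_L(v)$ is the chord with $(b,w)\in\ell_I$, then $E$ lies in the heart and is semistable at every point of $\ell_I$. We say that $E$ is \emph{$L$-semistable}.
\item[(b)] For an object $E$ of admissible class $v$, the set of $L$ for which $E$ is $L$-semistable is closed in $(0,\infty)$, and its boundary points are walls for $v$.
\item[(c)] If moreover $r(v)\ge0$, then $E$ is $L$-semistable for $L\gg0$ if and only if it is a tilt semistable sheaf.
\item[(d)] For $T\in\Pic_0(X)$, the objects $T(n)$ and $T(n)[1]$ are $\nu_{b,w}$-stable for $b<n$ and $b>n$ respectively.
\end{enumerate}
\end{Prop}

\begin{Lem}\label{large}
Every wall for $v$ satisfies $L\le h\Delta(v)$. Only finitely many walls exceed a given $L_0>0$.
\end{Lem}

\begin{proof}
Let $v=\alpha_1+\alpha_2$ define the wall. The weights $(p_i,q_i)$ of the $\alpha_i$ add up to the weights $(p,q)$ of $v$. By \eqref{pq},
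$$
r(\alpha_1)c(\alpha_2)-r(\alpha_2)c(\alpha_1)\ =\ (p_1q_2-p_2q_1)L.
$$
This is a nonzero element of $\frac1h\Z$ of absolute value at most $pqL=\Delta(v)/L$, which gives the bound. For $L\in[L_0,h\Delta(v)]$ the numbers $x,y,p_1,q_1$ are bounded, so there are finitely many possible $\alpha_1$ up to $\equiv$. Each determines the chord, because $(t-x)(t-y)$ spans the space of quadratics killed by both $\alpha_1$ and $v$.
\end{proof}

\subsection*{The Bogomolov-Gieseker inequality}
The hypothesis of Theorem \ref{1}, in the form \cite[Conjecture 4.1]{BMS} used in \cite{FT3}, reads as follows.

\begin{Con}\label{conj}
If $v$ is the class of a $\nu_{b,w}$-semistable object, then
\begin{equation}\label{quad}
(2w-b^2)\Delta(v)+\pr v{(t-b)^2}^2-\pr v{t-b}\pr v{(t-b)^3}\ \ge\ 0.
\end{equation}
\end{Con}

If $I_L(v)=[x,y]$, the number
$$
e_L(v)\ :=\ \pr v{(t-x)(t-y)(t-z)}
$$
does not depend on $z\in\R$. By \eqref{chord},
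\begin{equation}\label{cubic}
\pr vf\ =\ p\,f(y)-q\,f(x)+e_L(v)\qquad\text{for every monic cubic }f.
\end{equation}
On the segment of this chord we have $2w-b^2=(b-x)(y-b)$. Substituting \eqref{chord}, \eqref{pq} and \eqref{cubic}, the left hand side of \eqref{quad} reduces to $-\pr v{t-b}\,e_L(v)$. So Conjecture \ref{conj} gives $e_L(v)\le0$ for the class of any $L$-semistable object.

We need less than this. \emph{From now on we assume only that there is a constant $\kappa\ge0$ such that}
\begin{equation}\label{BG}
e_L(v)\ \le\ \kappa\,(p+q)L\tag{BG}
\end{equation}
\emph{whenever $L>\kappa$ and $v$ is the class of an $L$-semistable object.} Theorems \ref{1} and \ref{2} are the case $\kappa=0$.

\begin{Rem}\label{uncond}
On a quintic 3-fold, \eqref{quad} holds whenever $b\in\Z$ \cite[Theorem 2.8]{Li1}. Every chord of length $>1$ has an integer in its interior, so we may take $\kappa=1$. On any $X$, \cite[Theorem 1.1]{LLPZ} gives a constant $\mathsf C$ with $e_L(v)\le6\mathsf C\sqrt{\Delta(v)}$ for classes of $L$-semistable objects, so we may take $\kappa=3\mathsf C$. The inequality of \cite[Section 4]{Re} also suffices. With either result, the proof below gives Theorems \ref{1} and \ref{2} without Conjecture \ref{conj}, with $F$ depending also on $\kappa$.
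\end{Rem}

To keep our formulae universal we record the numerical consequences of semistability in a definition. Put $\lambda(v):=\kappa+1+h\Delta(v)$. This length exceeds every wall for $v$.

\begin{Def}
An admissible class $v$ is \emph{allowed at} $L>\kappa$, or \emph{allowed on} $I_L(v)$, if it satisfies \eqref{BG} at both of the lengths $L$ and $\min(L,\lambda(v))$.
\end{Def}

By Proposition \ref{standard}(b), the class of an $L$-semistable object with $L>\kappa$ is allowed at $L$.

\begin{Lem}\label{ch3}
For every $M$ there is an $M'=M'(M,h,\kappa)$ with the following property. If $a\in\R$, if $|\pr v{(t-a)^k}|\le M$ for $k=0,1,2$, and if $v$ is allowed at some $L\ge M'$, then $\pr v{(t-a)^3}\le M'$.
\end{Lem}

\begin{proof}
The hypothesis bounds $\Delta(v)$, so it bounds $\lambda=\lambda(v)\ge1$ and the weights of $v$ on $I_\lambda(v)=[x,y]$. The formulae in the proof of Lemma \ref{nest}, with $t-a$ in place of $t$, then bound $x-a$ and $y-a$; in rank 0 we use $c(v)\ge\frac1h$. For $M'$ large we have $L\ge\lambda$, so \eqref{BG} bounds $e_\lambda(v)$ above. Now apply \eqref{cubic} to $(t-a)^3$.
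\end{proof}

There is only one case in which we need to know what the semistable objects are. In it $\Delta=0$, so $L$-semistability does not depend on $L$.

\begin{Lem}\label{lines}
Let $E$ be an $L$-semistable object.
\begin{enumerate}
\item[(a)] If $[E]\equiv[\cO_X(n)]$ then $E\cong T(n)\otimes I_Z$, with $T\in\Pic_0(X)$ and $Z\subset X$ finite.
\item[(b)] If $[E]\equiv-[\cO_X(n)]$ then $E\cong T(n)[1]$, with $T\in\Pic_0(X)$.
\end{enumerate}
\end{Lem}

\begin{proof}
After twisting we may take $n=0$. By the Hodge index theorem, a line bundle $T$ with $c_1(T).H^2=0$ has $c_1(T)^2.H\le0$, with equality only if $T\in\Pic_0(X)$.

(a) By Proposition \ref{standard}(c), $E=T\otimes I_Z$ with $T$ a line bundle and $\dim Z\le1$. We have $c_1(T).H^2=0$ and $\frac12c_1(T)^2.H=[Z].H\ge0$. The claim follows.

(b) The chords of $[E]$ are the intervals $[0,L]$, so $E\in\cA_b$ for every $b>0$. Hence $\cH^0(E)$ is torsion, and $\cH^{-1}(E)$ is torsion free of rank 1 and slope $\le0$. As $c(E)=0$, both sheaves have $c=0$. Thus $\dim\cH^0(E)\le1$, and $\cH^{-1}(E)=T\otimes I_Z$ with $c_1(T).H^2=0$ and $\dim Z\le1$.

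A nonzero sheaf of dimension $\le1$ has $\nu_{b,w}=+\infty$, so it cannot be a subobject of $E$. The injections $T\otimes\cO_Z\hookrightarrow T\otimes I_Z[1]\hookrightarrow E$ in $\cA_b$ therefore show that $Z$ is empty. Now $\frac12c_1(T)^2.H=\ch_2(\cH^0(E)).H\ge0$, so $T\in\Pic_0(X)$ and $\cH^0(E)$ has finite support. Then $\Ext^2(\cH^0(E),T)=0$, so $\cH^0(E)$ is a summand of $E$ and must vanish.
\end{proof}

\section{Walls}\label{walls}
This Section is entirely numerical. The next definition describes the classes produced by repeated use of the wall crossing formula.

\begin{Def}
Let $L>\kappa$ be a wall for $u$. A \emph{splitting} of $u$ at $L$ is an expression $u=\alpha_1+\dots+\alpha_m$, with $m\ge2$, in which each $\alpha_i\in\Lambda$ has $I_L(u)$ as a chord and is allowed on it.

A \emph{chain} from $(u,L_0)$ consists of classes $u=u_0,u_1,\dots,u_k$ with $k\ge0$, lengths $L_0<L_1<\dots<L_k$, and for each $j\ge1$ a splitting of $u_{j-1}$ at $L_j$ which has $u_j$ as one of its terms. We say that the other terms are \emph{discarded}.
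\end{Def}

Fix an admissible class $v$ of rank $r\ge0$, and put $c=c(v)$. For an integer $n\gg0$ set
$$
o:=-[\cO_X(-n)],\qquad u:=v+o,\qquad\text{so that}\qquad\pr uf=\pr vf-f(-n).
$$
The constants implied by $O(\ \cdot\ )$, and the lower bound on $n$, will depend only on $h$, $\kappa$ and the type of $v$.

\subsection*{Two chords}
The \emph{Joyce-Song chord} is $I_{\js}:=[-n,\,L_{\js}-n]$, where
\begin{equation}\label{LJS}
L_{\js}\ :=\ \frac{\pr v{(t+n)^2}}{\pr v{t+n}}\ =\ \frac{\pr u{(t+n)^2}}{\pr u{t+n}}\ =\ \begin{cases}n+O(1)&\text{if }r>0,\\2n+O(1)&\text{if }r=0.\end{cases}
\end{equation}
It is a chord of $v$. Indeed $v$ kills $(t+n)(t+n-L_{\js})$, its weight $p=\pr v{t+n}/L_{\js}$ is positive, and $q\ge0$ because $\Delta(v)\ge0$. It is also a chord of $o$, with weights $(0,1)$, and so of $u$, with weights $(p,q+1)$. Therefore $u$ is admissible, $\Delta(u)>0$, and $L_{\js}$ is a wall for $u$. By \eqref{LJS}, $I_{\js}$ is the only chord of $u$ with left endpoint $-n$.

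Our starting point is a shorter chord on which $u$ has no semistable objects.

\begin{Lem}\label{empty}
The class $u$ has a chord $I_0=[x_0,y_0]$, of length $L_0=n+O(1)$, on which \eqref{BG} fails. Its weights satisfy $p_0<r+1$ and $q_0<2$, and $0<x_0+n=O(1)$. If $r>0$ then both $x_0+n$ and $c-ry_0$ are $O(\frac1n)$.
\end{Lem}

\begin{proof}
If $r=0$ take $y_0=0$. If $r>0$ take $y_0=\frac1r\big(c-\frac An\big)$, where $A>0$ is a constant to be chosen and $n\ge A$. Then $\theta:=\pr v{t-y_0}$ equals $c$ in the first case and $\frac An$ in the second. Both $y_0$ and $\theta$ are bounded independently of $A$, and so are the implied constants in the calculation below.

Define $x_0$ by $\pr u{(t-x_0)(t-y_0)}=0$. That is,
$$
x_0+n\ =\ \frac{\pr u{(t+n)(t-y_0)}}{\pr u{t-y_0}}\ =\ \frac{n\theta+O(1)}{n+O(1)}\ =\ \theta+O\big(\tfrac1n\big).
$$
Thus $L_0=n+O(1)$ and $q_0=\pr u{t-y_0}/L_0=1+O(\frac1n)$. Since $\Delta(u)>0$ we also have $p_0>0$, so $I_0$ is a chord of $u$. The bounds on the weights follow from $p_0=q_0+r-1$. Finally,
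$$
e_{L_0}(u)\ =\ \pr v{(t+n)(t-x_0)(t-y_0)}\ =\ n^2\theta+O(n),
$$
while the right hand side of \eqref{BG} is $O(n)$. So if we fix $A$ large enough, then for $n\gg0$ the inequality \eqref{BG} fails and $x_0+n>0$.
\end{proof}

Since $x_0>-n$, Lemma \ref{nest} gives $L_0<L_{\js}$. We take $n$ large enough that $L_0>\lambda(v)$.

\subsection*{Chains}
Now fix any chain $u_0,\dots,u_k$ from $(u,L_0)$.

\begin{Lem}\label{ranks}
Every $u_j$ has rank in $[-1,r]$. Suppose that rank $r$ occurs, and let $\alpha=u_j$ be the first class of that rank. Let $I=[x,y]$ be the chord of the $j$th splitting. Then $I\supset I_0$ and
\begin{equation}\label{sum}
u\ =\ \alpha+\beta+\sum\nolimits_i\gamma_i,
\end{equation}
where $\beta$ and the $\gamma_i$ are the classes discarded in the first $j$ splittings, and
\begin{itemize}
\item $\beta$ has rank $-1$, and both $\alpha$ and $\beta$ are allowed on their common chord $I$,
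\item each $\gamma_i$ has rank $0$ and is allowed on a chord $I'$ with $I_0\subset I'\subset I$.
\end{itemize}
\end{Lem}

\begin{proof}
By Lemma \ref{nest} the chords increase along the chain. Weights are nonnegative, add up in a splitting, and do not increase between one splitting and the next. So all weights in the chain are bounded by $p_0<r+1$ and $q_0<2$. As the rank is $p-q$, it lies in $[-1,r]$.

On $I$ the class $\alpha$ has $p\ge r$. Hence the weights $p$ of the classes discarded in the first $j$ splittings add up to at most $p_0-r<1$. These classes therefore have rank $\le0$. Their ranks add up to $r(u)-r(\alpha)=-1$, so one has rank $-1$ and the others have rank 0. Discarding the former raises the rank of the chain from $r-1$ to $r$, so this happens at the $j$th splitting.
\end{proof}

Keep the notation of Lemma \ref{ranks}, and put
$$
L:=y-x,\qquad s:=x+n,\qquad\delta:=c(\alpha)-c+\sum\nolimits_ic(\gamma_i)\ \in\ \tfrac1h\Z.
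$$
Note that every $c(\gamma_i)\ge\frac1h$. Evaluating \eqref{sum} on $t-x$ gives $s=\delta+\pr\beta{t-x}$. The last term is $\ge0$ by \eqref{pq}, so
\begin{equation}\label{ds}
\delta\ \le\ s\ \le\ x_0+n.
\end{equation}

\begin{Lem}\label{near}
Suppose that $r>0$, or that $r=0$ and $c(\alpha)\ge c$. Then $c(\alpha)\ge c$ and $0\le\delta\le s=O(\frac1n)$.
\end{Lem}

\begin{proof}
Let $r>0$. From $\pr\alpha{t-y}\ge0$ and Lemma \ref{empty} we get $c(\alpha)\ge ry\ge ry_0=c-O(\frac1n)$. Since $c(\alpha)$ and $c$ lie in $\frac1h\Z$, this gives $c(\alpha)\ge c$. The rest follows from \eqref{ds} and Lemma \ref{empty}.

Let $r=0$. By assumption $0\le\sum c(\gamma_i)\le\delta\le s=O(1)$. So $c(\alpha)$, the $c(\gamma_i)$ and the number of the $\gamma_i$ are all bounded. Let $m$ be the midpoint of $I$. We evaluate \eqref{sum} on
$$
f\ :=\ (t-x)(t-m)(t-y)\ =\ (t-m)^3-\tfrac14L^2(t-m).
$$
A rank 0 class $\gamma$ with centre $a$ takes the values $0,\,c(\gamma),\,0$ on $1,\ t-a,\ (t-a)^2$. Expanding $f$ about $a$ therefore gives
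\begin{equation}\label{taylor}
\pr\gamma f\ =\ c(\gamma)\big(3(a-m)^2-\tfrac14L^2\big)+\pr\gamma{(t-a)^3}.
\end{equation}
Apply this to $v$, and use $-f(-n)=s(s+\frac12L)(s+L)\ge\frac12sL^2$. We find
$$
\pr uf\ \ge\ \tfrac12sL^2-\tfrac14cL^2-O(1).
$$
For $\alpha$ and the $\gamma_i$, Lemma \ref{ch3} bounds the last term of \eqref{taylor} above by a constant. The centre of $\alpha$ is $m$. The centre of $\gamma_i$ is the midpoint of a subinterval of $I$ of length $\ge L_0$, so it lies within $\frac12(L-L_0)$ of $m$. Lastly $\pr\beta f=e_L(\beta)\le3\kappa L$ by \eqref{BG}. Adding up,
$$
\pr uf\ \le\ \tfrac34\delta(L-L_0)^2-\tfrac14(c+\delta)L^2+O(L).
$$
Comparing the two bounds, and using $3\delta\le2s+\delta$, we obtain
$$
(2s+\delta)L^2\ \le\ 3\delta(L-L_0)^2+O(L)\ \le\ (2s+\delta)L(L-L_0)+O(L).
$$
Hence $(2s+\delta)L_0=O(1)$, and so $s=O(\frac1n)$.
\end{proof}

\begin{Prop}\label{key}
Suppose that $u_k$ has rank $r$. Then either $r=0$ and $c(u_k)<c$, or the chain consists of a single splitting $u=u_1+\beta$ at $L_{\js}$, with $u_1\equiv v$ and $\beta\equiv o$.
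\end{Prop}

\begin{proof}
Let $\alpha=u_j$ be as in Lemma \ref{ranks}. If $r=0$ and $c(\alpha)<c$, then $h\Delta(\alpha)<h\Delta(v)<L_0$. By Lemma \ref{large} the chain stops at $\alpha$, and we are in the first case.

Otherwise Lemma \ref{near} applies, and $\delta\in\frac1h\Z$ must be 0. So $c(\alpha)=c$ and there are no $\gamma_i$. Only one class has been discarded, so $j=1$ and $I$ is a chord of $u$. Its left endpoint is $\ge-n$. The chords of $u$ are nested, and only $I_{\js}$ has left endpoint $-n$, so $I\subset I_{\js}$ and $L=O(n)$.

The class $\beta-o=v-\alpha$ kills $1$ and $t$. Put $D:=\pr{v-\alpha}{t^2}\in\frac1h\Z$. The values of $\beta$ on $1,\ t+n,\ (t+n)^2,\ (t+n)^3$ are then
$$
-1,\qquad0,\qquad D,\qquad3nD+\pr{v-\alpha}{t^3}.
$$
Together with \eqref{pq} this gives
$$
D\ =\ \Delta(\beta)\ =\ \pr\beta{t-x}\pr\beta{t-y}\ =\ s(s+L),
$$
so $0\le D=O(1)$. We may therefore apply Lemma \ref{ch3} to $\alpha$ with $a=0$, and to $\beta$ with $a=-n$. It shows that
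$$
3nD\ =\ \pr\beta{(t+n)^3}+\pr\alpha{t^3}-\pr v{t^3}
$$
is bounded above by a constant. Hence $D=0$. Thus $\alpha\equiv v$, $\beta\equiv o$ and $s=0$, so that $I=I_{\js}$. Since $h\Delta(\alpha)=h\Delta(v)<L_0$, the chain stops at $\alpha$.
\end{proof}

\subsection*{Summary}
Changing the signs of $\ch_0$ and $\ch_2$ defines an involution $v\mapsto v^*$ of $\Lambda$, with $\pr{v^*}{f(t)}=-\pr v{f(-t)}$. It takes a chord $[x,y]$ with weights $(p,q)$ to the chord $[-y,-x]$ with weights $(q,p)$. It preserves $c$, $\Delta$ and $e_L$, and so it preserves walls, splittings and chains. It takes $-[\cO_X(-n)]$ to $[\cO_X(n)]$. We have therefore proved both versions of the following statement.

\begin{Prop}\label{summary}
Let $v$ be admissible of rank $r\ge0$ (respectively $r\le0$), and let $o=-[\cO_X(-n)]$ (respectively $o=[\cO_X(n)]$). There is an $n_0$, depending only on $h$, $\kappa$ and the type of $v$, such that for $n\ge n_0$ the class $u=v+o$ is admissible and there are lengths $L_{\js}>L_0>\lambda(v)$ with these properties.
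\begin{enumerate}
\item[(1)] The inequality \eqref{BG} fails for $u$ at $L_0$.
\item[(2)] The classes $v$ and $o$ share a chord of length $L_{\js}$, with nonproportional weights.
\item[(3)] Every chain $u_0,\dots,u_k$ from $(u,L_0)$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $-1\le r(u_k)<r$ (respectively $r<r(u_k)\le1$);
\item[(b)] $r(u_k)=r=0$ and $c(u_k)<c(v)$;
\item[(c)] it is a single splitting $u=u_1+\beta$ at $L_{\js}$, with $u_1\equiv v$ and $\beta\equiv o$.\hfill$\square$
\end{enumerate}
\end{enumerate}
\end{Prop}

\section{Wall crossing}\label{wcross}

\subsection*{Wall crossing formula}
We recall what we need of Joyce-Song theory \cite{JS}, as applied to $\nu_{b,w}$ in \cite[Section 4 and Appendix C]{FT2}. For an admissible class $v\in K(X)$ and $(b,w)\in U$ with $\pr v{t-b}>0$, there is an invariant $\J_{b,w}(v)\in\Q$ counting semistable objects of class $v$ in $\cA_b$. It vanishes if there are none, and it is constant between consecutive walls for $v$. We write $\J_{L^+}(v)$ and $\J_{L^-}(v)$ for its values on chords slightly longer and slightly shorter than $L$, and $\J_\infty(v)$ for its value on chords longer than $h\Delta(v)$. All invariants of classes outside $K(X)$ are defined to be 0.

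At a wall $L$ for $v$ we have
\begin{equation}\label{WCF}
\J_{L^-}(v)\ =\ \J_{L^+}(v)+\sum C(\alpha_1,\dots,\alpha_m)\prod_{i=1}^m\J_{L^+}(\alpha_i).
\end{equation}
The sum is over all ways of writing $v=\alpha_1+\dots+\alpha_m$, with $m\ge2$, such that each $\alpha_i$ has $I_L(v)$ as a chord. Only finitely many terms are nonzero. The coefficients $C\in\Q$ depend only on the Euler pairings\footnote{The formula for $C$ contains a sign whose exponent is a sum of these pairings. If the exponent is not an integer then some $\alpha_i\notin K(X)$ and the term vanishes. We then read the sign as $+$.} $\chi(\alpha_i,\alpha_j)$ and on how the slopes of sums of the $\alpha_i$ are ordered on the two sides of the wall. If $m=2$ and the weights are not proportional, then
\begin{equation}\label{two}
C(\alpha_1,\alpha_2)+C(\alpha_2,\alpha_1)\ =\ \pm\chi(\alpha_1,\alpha_2).
\end{equation}

By Lemma \ref{lines} and Proposition \ref{standard}(d), each of the classes $\pm[\cO_X(n)]$ contains exactly $\tau$ semistable objects. They are stable, and rigid because $H^1(\cO_X)=0$. So each counts once, and
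\begin{equation}\label{tau}
\J_\infty\big(\pm[\cO_X(n)]\big)\ =\ \tau.
\end{equation}

If $\J_{L^+}(\alpha)\ne0$ then Proposition \ref{standard}(b) gives an $L$-semistable object of class $\alpha$. For $L>\kappa$ it follows that $\alpha$ is allowed at $L$, so only splittings contribute to \eqref{WCF}. Summing over the walls beyond any $L_0>\kappa$ gives, for every admissible $u$,
\begin{equation}\label{step}
\J_{L_0^+}(u)\ =\ \J_\infty(u)+\sum_{L>L_0}\ \sum_{\substack{\text{splittings}\\\text{of $u$ at $L$}}}C(\alpha_1,\dots,\alpha_m)\prod_{i=1}^m\J_{L^+}(\alpha_i).
\end{equation}

\begin{Lem}\label{expand}
Substituting \eqref{step} into itself repeatedly expresses $\J_{L_0^+}(u)$ as a polynomial in invariants $\J_\infty(u_k)$, where $u_k$ runs over the ends of chains from $(u,L_0)$. For fixed $L_0$ and a fixed type of $u$, the number of substitutions in each term is bounded, as is the degree, and only finitely many types occur.
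\end{Lem}

\begin{proof}
If $u$ has a wall then $\Delta(u)>0$ by Lemma \ref{large}, so both of its weights are positive. By \eqref{pq}, each term of a splitting then has $0\le\Delta(\alpha_i)<\Delta(u)$. Since $\Delta\in h^{-2}\Z$ the process terminates, and by construction each factor is the end of a chain.

There are finitely many walls $L>L_0$, and they depend only on the type of $u$. On each of them $p_i+q_i\ge\min\big(1,\frac2{hL}\big)$ by \eqref{pq}, which bounds $m$. The weights of $\alpha_i$ are bounded, which leaves finitely many possibilities up to $\equiv$. The numbers $e_L(\alpha_i)$ are bounded above by \eqref{BG} and add up to $e_L(u)$, so they are bounded. Hence the $\alpha_i$ have finitely many types, and the last claim follows by induction on $\Delta$.
\end{proof}

\subsection*{The induction}
\begin{Thm}\label{tilt}
For every admissible class $v$, the invariant $\J_\infty(v)$ is a universal polynomial in invariants $\J_\infty(\alpha_i)$ with $r(\alpha_i)=1$.
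\end{Thm}

\begin{proof}
If $v$ fails \eqref{BG} at $\lambda(v)$ then $\J_\infty(v)=0$, and we take the zero polynomial. For admissible classes write $\alpha\prec v$ if
\begin{itemize}
\item $r(\alpha)$ comes before $r(v)$ in the list $1,\,0,\,-1,\,2,\,-2,\,3,\,-3,\dots$, or
\item $r(\alpha)=r(v)=0$ and $c(\alpha)<c(v)$, or
\item $\alpha\equiv v$ and $\pr\alpha{t^3}>\pr v{t^3}$.
\end{itemize}
There is no infinite descending sequence of classes $v$ satisfying \eqref{BG} at $\lambda(v)$. Such a sequence would eventually be constant up to $\equiv$, and then \eqref{BG} would bound the increasing numbers $\pr v{t^3}\in\frac1h\Z$. So we may assume the theorem for all $\alpha\prec v$.

If $r(v)=1$ there is nothing to prove. If $r(v)\ge2$ take $o=-[\cO_X(-n)]$, and if $r(v)\le0$ take $o=[\cO_X(n)]$. By Riemann-Roch, $\chi(v,o)$ is a nonzero polynomial in $n$ of degree $\le3$. Let $n$ be the least integer $\ge n_0$ at which it does not vanish, and apply Proposition \ref{summary}.

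If $v$ is not allowed at $L_{\js}$ then again $\J_\infty(v)=0$. Otherwise $u=v+o$ is a splitting at $L_{\js}$, by part (2) and the fact that $e_L(o)=0$ for all $L$.

By part (1) we have $\J_{L_0^+}(u)=0$. Expand this by Lemma \ref{expand}. First consider the terms which come from splittings $u=\alpha+\beta$ at $L_{\js}$ with $\alpha\equiv v$ and $\beta\equiv o$. Neither class has a wall beyond $L_{\js}$, so by \eqref{two} each such pair contributes
$$
\pm\chi(\alpha,\beta)\,\J_\infty(\alpha)\,\J_\infty(\beta).
$$
By Lemma \ref{lines} this vanishes unless $\beta=o-l[\mathrm{pt}]$ and $\alpha=v+l[\mathrm{pt}]$ for an integer $l\ge0$, so we delete the other pairs. When $l>0$, both $\alpha$ and $\beta$ are $\prec v$.

In all the remaining terms, each factor is the end of a chain satisfying (3a) or (3b), and so is $\prec v$. Separating out $l=0$ and using \eqref{tau}, we arrive at
\begin{equation}\label{final}
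0\ =\ \pm\,\tau\,\chi(v,o)\,\J_\infty(v)\ +\ \big(\text{a polynomial in invariants }\J_\infty(\alpha)\text{ with }\alpha\prec v\big).
\end{equation}
We solve for $\J_\infty(v)$ and substitute the formulae given by induction. Each choice we have made refers only to $\kappa$ and the data listed after Theorem \ref{1}, so the result is universal.

It remains to justify substituting one countable sum into another. Fix the type of $v$. Then $n_0\le n\le n_0+3$, so by Lemma \ref{expand} the relation \eqref{final} has bounded degree and involves finitely many types. The relation $\prec$ depends only on types. By induction, the terms of the final formula are therefore indexed by trees of bounded size, labelled by classes of finitely many types, with rank 1 classes at the leaves. Every other label is the sum of those directly after it, possibly minus one of finitely many classes $o$. So each monomial comes from finitely many trees.

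Moreover, only finitely many rank 1 classes of a given type contain a torsion free sheaf $T\otimes I_Z$. Indeed the type fixes $c_1(T).H^2$, $\ \frac12c_1(T)^2.H-[Z].H$ and $\ch_3$. The Hodge index theorem then leaves finitely many possibilities for $c_1(T)$, and there are finitely many effective curve classes $[Z]$ of each degree. Hence only finitely many trees give nonzero terms, and all our rearrangements are of finite sums.
\end{proof}

\subsection*{Proof of Theorem \ref{1}}
Let $v$ have rank $>0$, or rank 0 and $c(v)>0$. If $\Delta(v)<0$ then $\J(v)=0$ by the classical Bogomolov inequality, so assume that $v$ is admissible. By Proposition \ref{standard}(c), $\J_\infty(v)$ counts tilt semistable sheaves. The Joyce-Song formula for passing from tilt to Gieseker stability in $\operatorname{Coh}(X)$ is
\begin{equation}\label{Gi}
\J(v)\ =\ \J_\infty(v)+\sum C'(\alpha_1,\dots,\alpha_m)\prod_{i=1}^m\J_\infty(\alpha_i);
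\end{equation}
see \cite{JS} and \cite[Sections 4 and 5]{FT2}. The sum is over $v=\alpha_1+\dots+\alpha_m$ with $m\ge2$, where each $\alpha_i$ is $\equiv$ to a positive multiple of $v$. The coefficients $C'$ depend only on the Euler pairings and Hilbert polynomials of the $\alpha_i$. Here $m$ is bounded. Once we delete the terms in which some $\alpha_i$ fails \eqref{BG} at $\lambda(\alpha_i)$, only finitely many types occur.

In rank 1 the sum is empty, so $\J_\infty=\J$. Substituting Theorem \ref{tilt} into \eqref{Gi} therefore writes $\J(v)$ as a universal polynomial in rank 1 invariants $\J(\alpha_i)$.

A torsion free sheaf of rank 1 is an ideal sheaf twisted by a line bundle. So each nonzero $\J(\alpha_i)$ is $\tau$ times a DT count of ideal sheaves, and the MNOP conjecture expresses these counts in terms of Gromov-Witten invariants. This proves Theorem \ref{1}, and also Theorem \ref{2} for classes of dimension 2.\hfill$\square$

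\section{Sheaves of dimension at most one}\label{dim1}
The rest of Theorem \ref{2} predates \cite{FT3}, as is pointed out there. We recall Toda's argument \cite[Lemma 3.15]{To3}. Write classes as $(\ch_0,\ch_1,\ch_2,\ch_3)$, and let
$$
\mathsf Z\ :=\ \frac1\tau\sum_{\beta,m}\J(1,0,-\beta,-m)\,\mathsf q^m\mathsf z^\beta
$$
be the generating series of the counts of ideal sheaves. By the DT/PT correspondence and the product formula of Bridgeland and Toda \cite{Br2,To1},
$$
\mathsf Z\ =\ \mathsf S\cdot\prod_{m>0,\ \beta\ge0}\exp\Big((-1)^{m-1}m\,\J(0,0,\beta,m)\,\mathsf q^m\mathsf z^\beta\Big).
$$
Here $\mathsf S=1+\sum_{\beta>0}\mathsf S_\beta(\mathsf q)\mathsf z^\beta$, and each $\mathsf S_\beta$ is a Laurent polynomial invariant under $\mathsf q\leftrightarrow\mathsf q^{-1}$. The series $\log\mathsf S$ has the same symmetry. So for $m>0$,
$$
(-1)^{m-1}m\,\J(0,0,\beta,m)\ =\ [\mathsf q^m\mathsf z^\beta]\log\mathsf Z\ -\ [\mathsf q^{-m}\mathsf z^\beta]\log\mathsf Z,
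$$
where square brackets extract coefficients. The right hand side is a universal polynomial in rank 1 invariants.

Nonzero sheaves of dimension 0 have $m>0$. In dimension 1, tensoring by $\cO_X(1)$ preserves $\J$ and adds $\beta.H>0$ to $m$, so we may assume $m>0$ there too. This completes the proof of Theorem \ref{2}.\hfill$\square$

\end{document}
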